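\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\cod}{\operatorname{cod}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The reduction theorem for Wilde's conjecture]
{A short proof of the reduction theorem\\ for Wilde's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Malle, Navarro and Tiep have reduced Wilde's conjecture on zeros of characters
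and orders of elements to a condition on nearly simple groups. We give a short
proof of their theorem, based on classical results of Schur and Clifford. The
argument works at a fixed prime and examines just one simple factor of a
minimal normal subgroup. It yields the solvable case of the conjecture instead
of relying on it.
\end{abstract}

\maketitle

\section{Introduction}

The degree of an irreducible character $\chi$ of a finite group $G$ places
arithmetic restrictions on the elements at which $\chi$ can be non-zero. The
classical instance is a theorem of R.~Brauer and C.~Nesbitt
\cite[Thm~8.17]{Is}: if $\chi(g)\ne0$, then every prime dividing the order
$o(g)$ also divides the \emph{codegree} $|G|/\chi(1)$. In 2006, T.~Wilde
\cite{Wi} proposed that this remains true when the primes are counted with
multiplicity.

\begin{conjA}[Wilde]
 For every finite group $G$, every $\chi\in\Irr(G)$ and every $g\in G$ with
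 $\chi(g)\ne0$, the integer $|G|/\chi(1)$ is a multiple of $o(g)$.
\end{conjA}

Wilde proved this for solvable groups, and showed that $o(g)$ always divides
the square of the codegree. Recently G.~Malle, G.~Navarro and P.~H.~Tiep
\cite{MNT} reduced the conjecture to a question on nearly simple groups, which
they then answered in many cases. In their terminology, a triple $(H,h,\chi)$
\emph{satisfies $(^*)$} when the following hold:
\begin{itemize}
 \item $H$ is a finite group with quasi-simple derived subgroup $L$, and
  $\bZ(H)=\bZ(L)$ is cyclic;
 \item $h\in H$ and $H=L\langle h\rangle$;
 \item $\chi$ is a faithful irreducible character of $H$, and $\chi(h)\ne0$.
\end{itemize}

\begin{thmB}[Malle--Navarro--Tiep]
 Conjecture~A holds provided that, in every triple $(H,h,\chi)$
 satisfying~$(^*)$,
 \begin{equation}\label{cond}
   o(h\bZ(H))\quad\text{divides}\quad |H:\bZ(H)|/\chi(1).
 \end{equation}
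\end{thmB}

The purpose of this note is to give a short proof of Theorem~B. We do not
verify \eqref{cond} for any new groups, and as far as we know Conjecture~A is
still open.
\medskip

It turns out to be easier to prove a more precise statement. Let $p$ be a
prime, and write $n_p$ for the $p$-part of a positive integer $n$. We call a
non-abelian simple group $S$ \emph{good at $p$} if $o(h\bZ(H))_p$ divides
$|H:\bZ(H)|/\chi(1)$ for all triples satisfying $(^*)$ with $L/\bZ(L)\cong S$.
A \emph{section} of a group is a quotient of one of its subgroups.

\begin{thmC}
 Let $G$ be a finite group all of whose non-abelian simple sections of order
 divisible by $p$ are good at $p$. Let $\rho:G\to\GL(V)$ be an irreducible
 complex projective representation, and let $g\in G$. If $\Tr\rho(g)\ne0$, then
 $o(g)_p$ divides $|G|/\dim V$.
\end{thmC}

In \cite{MNT}, Theorem~B is deduced from a version relative to a normal
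subgroup \cite[Thm~2.2]{MNT}. We recover that version as well, one prime at a
time.

\begin{corD}
 Let $N$ be a normal subgroup of a finite group $G$, and suppose that the
 non-abelian simple sections of $G/N$ of order divisible by $p$ are good
 at~$p$. Let $\chi\in\Irr(G)$ lie over $\theta\in\Irr(N)$, and let $g\in G$. If
 $\chi$ is not identically zero on $gN$, then $o(gN)_p$ divides
 $|G:N|\theta(1)/\chi(1)$.
\end{corD}

Let us compare the two proofs. The one in \cite[\S2]{MNT} first passes to a
specially chosen isomorphic character triple and makes $\chi$ faithful and
primitive. The solvable case is quoted from \cite{Wi}, where it rests on the
theory of special characters. Otherwise the group is cut down until $g$
permutes the simple factors of a chief factor transitively, and the module is
written as a tensor product with one term for each of them. A computation of
traces and group orders then leads to an intermediate conjecture, which is
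shown to be equivalent to \eqref{cond}.

We need none of these preparations. For projective representations the codegree
factorises along any normal subgroup $N$, and so does the order:
$o(g)=m\cdot o(g^m)$ with $m=o(gN)$. Induction accounts for $m$. If $N$ is
minimal normal, the $p$-part of $o(g^m)$ is already attained in a single simple
direct factor $S$ of $N$, and the codegree attached to $S$ divides the one
attached to $N$. So only $S$ has to be examined, however $g$ permutes the other
factors. If $S$ is abelian there is nothing to prove. If not, the cyclic
invariance of the trace produces the element $h$ required in $(^*)$.

Several ingredients come from earlier work. Lemma~\ref{lem:clifford} is
Clifford's theorem \cite{Cl}, and projective representations were already
applied to solvable quotients in \cite[\S4]{Wi}. Order and codegree are split
along a normal subgroup in step~(3) of the proof of \cite[Thm~2.2]{MNT}.
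Lemma~\ref{lem:trace} is a basis-free form of the trace formula for tensor
induction (see \cite{GI}), which serves the same purpose in \cite{MNT}. The
rescaling of $h$ in Lemma~\ref{lem:simple} is taken from the proof of
\cite[Lemma~2.4]{MNT}. All three lemmas are proved here, and no result of
\cite{MNT} or \cite{Wi} is assumed.
\medskip

Section~\ref{sec:proj} contains the two lemmas that hold unconditionally. In
Section~\ref{sec:red} we prove Theorem~C and deduce Corollary~D and Theorem~B.

\section{Projective Representations and Traces}\label{sec:proj}

Vector spaces are complex, non-zero and finite-dimensional, and $\CC^\times$
also denotes the group of invertible scalar maps. A \emph{projective
representation} of a finite group $G$ is a map $\rho:G\to\GL(V)$ with
$\rho(x)\rho(y)\in\CC^\times\rho(xy)$ for all $x,y\in G$. Multiplying the
$\rho(x)$ by non-zero scalars affects neither irreducibility nor the vanishing
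of their traces. Conjugation by the $\rho(x)$ is an action of $G$ on $\End(V)$.
By Maschke's theorem, the linear span of $\rho(N)$ is a semisimple algebra for
every subgroup $N$. For irreducible $\rho$ we put
$$\cod(\rho):=|G|/\dim V.$$
This is an integer by a theorem of Schur (\cite{Sch}; see also
\cite[Ch.~11]{Is}).

\begin{lem}\label{lem:clifford}
 Let $\rho:G\to\GL(V)$ be an irreducible projective representation, let
 $N\unlhd G$, and let $g\in G$ with $\Tr\rho(g)\ne0$. Then there are a subgroup
 $T\ge N\langle g\rangle$, a projective representation $\alpha:T\to\GL(U)$ and
 an irreducible projective representation $\beta:T/N\to\GL(W)$ such that:
 \begin{enumerate}[\rm(a)]
  \item $\alpha|_N$ is irreducible, and every irreducible constituent of
   $\rho|_N$ has degree $\dim U$;
  \item $\Tr\alpha(g)\ne0$ and $\Tr\beta(gN)\ne0$;
  \item $\cod(\rho)=\cod(\alpha|_N)\cod(\beta)$.
 \end{enumerate}
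\end{lem}

\begin{proof}
The span $A$ of $\rho(N)$ is normalised by $\rho(G)$. So $G$ permutes the
homogeneous components of the $A$-module $V$, transitively since $\rho$ is
irreducible. In particular, all simple $A$-submodules have the same dimension.
The components moved by $g$ contribute nothing to $\Tr\rho(g)$. Hence $g$
stabilises some component $V_0$ on which $\rho(g)$ has non-zero trace. Let $T$
be the stabiliser of $V_0$. It is irreducible on $V_0$, because the translates
of a proper $T$-invariant subspace of $V_0$ span a proper $G$-invariant
subspace of $V$.

Write $V_0=U\otimes W$, with $A$ acting as $\End(U)\otimes1$. Every
automorphism of this matrix algebra is inner, and its centraliser is
$1\otimes\End(W)$. Therefore
$$\rho(t)|_{V_0}=\alpha(t)\otimes\beta(t)\qquad(t\in T),$$
with invertible factors that are unique up to scalars. By this uniqueness,
$\alpha$ and $\beta$ are projective representations of $T$, and $\beta(N)$
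consists of scalars. After rescaling, $\beta$ is thus a projective
representation of $T/N$. It is irreducible because $T$ is irreducible on $V_0$.
Now (a) holds because $\alpha(N)$ spans $\End(U)$, part (b) holds because
traces multiply on tensor products, and (c) is the equality
$\dim V=|G:T|\dim U\dim W$.
\end{proof}

Taking $g=1$, we see in particular that
\begin{equation}\label{eq:div}
 \cod(\tau)\ \text{ divides }\ \cod(\rho)
\end{equation}
for every irreducible constituent $\tau$ of the restriction of $\rho$ to a
normal subgroup.

The next lemma carries a non-zero trace over to a single simple factor.

\begin{lem}\label{lem:trace}
 Let $B$ be a unital subalgebra of $\End(U)$, identified with a full matrix
 algebra $\End(U_0)$. Let $X\in\GL(U)$ with $\Tr X\ne0$, and put
 $\sigma(a)=XaX^{-1}$. Suppose that $\sigma^n(B)=B$ for some $n\ge1$, and that
 $\sigma^j(B)$ centralises $B$ for $0<j<n$. Then there is $h\in\GL(U_0)$ with
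 non-zero trace on $U_0$ such that $\sigma^n(a)=hah^{-1}$ for all $a\in B$.
\end{lem}

\begin{proof}
Write $\Tr_0$ for the trace on $U_0$. The trace form of $\End(U_0)$ is
non-degenerate, so there is $h\in B$ with
$$\Tr(bX)=\Tr_0(bh)\qquad\text{for all }b\in B.$$
In particular $\Tr_0h=\Tr X\ne0$. For $a,b\in B$ and $j\ge0$ we have
$$\Tr\bigl(\sigma^j(a)\,bX\bigr)=\Tr\bigl(bX\sigma^j(a)\bigr)
  =\Tr\bigl(b\,\sigma^{j+1}(a)X\bigr).$$
As long as $j+1<n$, we may interchange $b$ and $\sigma^{j+1}(a)$ and repeat.
This gives $\Tr(abX)=\Tr(b\,\sigma^n(a)X)$, that is,
$$\Tr_0(bha)=\Tr_0\bigl(b\,\sigma^n(a)h\bigr).$$
Since $b$ is arbitrary, $ha=\sigma^n(a)h$ for all $a\in B$. So the kernel of
$h$ in $U_0$ is $B$-invariant, and as $h\ne0$ it follows that $h$ is
invertible.
\end{proof}

\section{The Reduction Theorem}\label{sec:red}

We first put the hypothesis on simple groups into the form in which it will be
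applied.

\begin{lem}\label{lem:simple}
 Let $S$ be a non-abelian simple group which is good at $p$, and let
 $\tau:S\to\GL(U_0)$ be an irreducible projective representation. Suppose that
 $h\in\GL(U_0)$ normalises $\Sigma:=\CC^\times\tau(S)$ and has non-zero trace.
 If $h^k\in\CC^\times\tau(y)$ for some $k\ge1$ and $y\in S$, then $o(y)_p$
 divides $\cod(\tau)$.
\end{lem}

\begin{proof}
If $\dim U_0=1$, then $\cod(\tau)=|S|$ and we are done. Otherwise $S$ embeds in
$\PGL(U_0)$, so $\Sigma/\CC^\times\cong S$. Let $L=[\Sigma,\Sigma]$. As $S$ is
perfect, $\Sigma=\CC^\times L$. Thus $L$ is perfect and irreducible,
$\bZ(L)=L\cap\CC^\times$, and $L/\bZ(L)\cong S$. The elements of $L$ have
determinant~$1$, so $\bZ(L)$ is finite and cyclic. Hence $L$ is a finite
quasi-simple group, normalised by $h$.

Let $e$ be the least positive integer with $h^e\in\Sigma$, so that $e$
divides~$k$. Multiplying $h$ by a scalar, we may assume that $h^e\in L$. Then
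$H:=L\langle h\rangle$ is finite, with $|H:L|=e$, $[H,H]=L$ and
$H\cap\Sigma=L$. By Schur's lemma, $\bZ(H)=H\cap\CC^\times=\bZ(L)$. So
$(H,h,\chi)$ satisfies $(^*)$, where $\chi$ is the character of $H$ on $U_0$.
Moreover,
$$|H:\bZ(H)|/\chi(1)=e\cdot\cod(\tau)\qquad\text{and}\qquad
  o(h\bZ(H))=e\cdot o(h^e\bZ(H)).$$
Since $S$ is good at $p$, we conclude that $o(h^e\bZ(H))_p$ divides
$\cod(\tau)$. Finally, $o(y)$ divides $o(h^e\bZ(H))$, because $\tau(y)$ is a
power of $h^e$ modulo scalars.
\end{proof}

\begin{proof}[Proof of Theorem C]
We use induction on $|G|$, the case $G=1$ being trivial.
\smallskip

(1) Let $N$ be a minimal normal subgroup of $G$, and take $T$, $\alpha$,
$\beta$ and $U$ from Lemma~\ref{lem:clifford}. Put $m=o(gN)$ and $x=g^m\in N$.
Then
$$o(g)=o(x)\cdot m\qquad\text{and}\qquad
  \cod(\rho)=\cod(\alpha|_N)\cdot\cod(\beta).$$
By induction applied to $T/N$, $m_p$ divides $\cod(\beta)$. It remains to show
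that $o(x)_p$ divides $\cod(\alpha|_N)$.

The group $N$ is a direct product of simple groups, and $o(x)$ is the least
common multiple of the orders of the coordinates of $x$. So some coordinate
$y$, lying in the factor $S$ say, has $o(y)_p=o(x)_p$. Write $N=S\times R$,
where $R$ is the product of the other factors. Let $U_0\subseteq U$ afford an
irreducible constituent $\tau$ of $\alpha|_S$. By \eqref{eq:div}, applied to
$S\unlhd N$, it suffices to prove that
\begin{equation}\label{eq:goal}
 o(y)_p\ \text{ divides }\ \cod(\tau).
\end{equation}
This is clear if $p\nmid|S|$. It is also clear if $S$ is cyclic, for then the
maps $\tau(s)$ commute, so $\dim U_0=1$ and $\cod(\tau)=|S|$. We may therefore
assume that $S$ is non-abelian and good at $p$.
\smallskip

(2) Let $B\subseteq\End(U)$ be the span of $\alpha(S)$. For $r\in R$ and
$s\in S$ we have $\alpha(s)\alpha(r)\alpha(s)^{-1}=\lambda_r(s)\alpha(r)$,
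where $\lambda_r:S\to\CC^\times$ is a homomorphism. As $S$ is perfect,
$\lambda_r=1$, so $\alpha(R)$ centralises $B$. The centre of $B$ thus commutes
with all of $\alpha(N)$, and consists of scalars by Schur's lemma. Hence the
semisimple algebra $B$ is simple, and restriction to $U_0$ identifies it with
$\End(U_0)$.

Let $n\ge1$ be least such that $g^n$ normalises $S$. For $0<j<n$, the group
$g^jSg^{-j}$ is a simple factor of $N$ other than $S$, so it lies in $R$. Thus
Lemma~\ref{lem:trace} applies with $X=\alpha(g)$. It gives $h\in\GL(U_0)$ of
non-zero trace which acts on $B$ by conjugation as $\alpha(g^n)$ does. In
particular, $h$ normalises $\CC^\times\tau(S)$.

Since $g^m=x$ normalises $S$, we have $m=nk$ for some $k\ge1$. Then $h^k$ acts
on $B$ as $\alpha(x)$ does, and hence as $\alpha(y)$ does, because $x\in yR$.
As $B=\End(U_0)$, this means that $h^k\in\CC^\times\tau(y)$. Now
Lemma~\ref{lem:simple} gives \eqref{eq:goal}.
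\end{proof}

\begin{proof}[Proof of Corollary D]
Changing $g$ within its coset, we may assume that $\chi(g)\ne0$. Apply
Lemma~\ref{lem:clifford} to a representation affording $\chi$. Then
$\dim U=\theta(1)$ by (a), and so $\cod(\beta)=|G:N|\theta(1)/\chi(1)$ by (c).
By (b), Theorem~C applies to $T/N$, $\beta$ and $gN$, and gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem B]
If \eqref{cond} holds for all triples satisfying $(^*)$, then every non-abelian
simple group is good at every prime. Apply Theorem~C, for each prime $p$, to a
representation affording $\chi$.
\end{proof}

\begin{rem}
(a) The hypothesis of Theorem~C is vacuous when $G$ is $p$-solvable. So the
proof above includes Wilde's theorem \cite[\S4]{Wi} that Conjecture~A holds at
$p$ for such groups.

(b) Condition \eqref{cond} at $p$ is itself the conclusion of Theorem~C for the
projective representation of $H/\bZ(H)$ defined by $\chi$. Hence that
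conclusion holds for all finite groups if and only if all non-abelian simple
groups are good at $p$.
\end{rem}

\begin{thebibliography}{MNT}

\bibitem[Cl]{Cl}
{\sc A.~H. Clifford}, Representations induced in an invariant subgroup.
\emph{Ann. of Math. (2)} {\bf 38} (1937), 533--550.

\bibitem[GI]{GI}
{\sc D. Gluck and I.~M. Isaacs}, Tensor induction of generalized characters and
permutation characters. \emph{Illinois J. Math.} {\bf 27} (1983), 514--518.

\bibitem[Is]{Is}
{\sc I.~M. Isaacs}, \emph{Character Theory of Finite Groups}. AMS Chelsea
Publishing, Providence, RI, 2006.

\bibitem[MNT]{MNT}
{\sc G. Malle, G. Navarro and P.~H. Tiep}, Zeros of characters and orders of
elements in finite groups. arXiv preprint, May 2026.

\bibitem[Sch]{Sch}
{\sc I. Schur}, \"Uber die Darstellung der endlichen Gruppen durch gebrochene
lineare Substitutionen. \emph{J. Reine Angew. Math.} {\bf 127} (1904), 20--50.

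\bibitem[Wi]{Wi}
{\sc T. Wilde}, Orders of elements and zeros and heights of characters in a
finite group. Preprint, 2006, arXiv:math/0604337.

\end{thebibliography}

\end{document}
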